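\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}

\newcommand{\BR}{\operatorname{BR}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\xa}{\textnormal{a}}
\newcommand{\xd}{\textnormal{d}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pip}{\pi^{\textnormal{prop}}}
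\newcommand{\eps}{\varepsilon}

\begin{document}

\title{What a Defender Can Learn from a Manipulative Attacker}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A defender who learns her commitment in a Stackelberg security game can be misled into playing her maximin strategy, in which case she has learned nothing. Known optimal countermeasures need a finite list of possible attacker types. We determine what can be guaranteed when the attacker's payoffs are arbitrary and completely unknown. With identical resources, a simple policy ensures that, after the attacker's optimal lie, \emph{every} target still receives at least half of its coverage in the true optimal commitment. No policy guarantees more than half. With arbitrary scheduling constraints, a defender can always limit her regret to $\rho$, and the attacker's gain from manipulation to a fraction $\mu$ of its trivial maximum, if and only if $\mu\ge 1/4$ and $\sqrt{\rho}+\sqrt{\mu}\ge 1$. A learning algorithm attains this frontier from the observed attacks alone, with no assumption on the attacker's behavior. Finally, we remove the defender's power to commit to a way of learning. When both sides have private payoffs, there are always learning rules from which the defender can gain at most $\eps_\xd$ by deviating, and the attacker at most $\eps_\xa$, if and only if $\eps_\xd+\eps_\xa\ge 1/4$, up to a term that vanishes with the horizon.
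\end{abstract}

\section{Introduction}

In a Stackelberg security game (SSG), a defender commits to a randomized allocation of scarce resources, and an attacker observes the commitment and picks a target. The model underlies a number of deployed patrol scheduling systems~\cite{tambe}. The optimal commitment, given by the \emph{strong Stackelberg equilibrium} (SSE), depends on the attacker's payoffs. A defender rarely knows these, and a line of work shows how she can learn the commitment from the attacker's best responses~\cite{letchford,blum,peng}.

Gan, Guo, Tran-Thanh, An and Wooldridge~\cite{gan} exposed a basic weakness of this approach (see also~\cite{nguyenxu}). An attacker who knows that he is being studied can respond as if he had other payoffs, and it is optimal for him to steer the defender to her maximin strategy. She could have computed that strategy without observing him at all. As a remedy, Gan et al.\ let the defender commit to a \emph{policy}, which maps what she learns to what she plays, and they computed an optimal deterministic policy for a known, finite set of attacker types. But learning is needed most when no such list is available. For that case they proposed a heuristic, the \emph{quantal response} (QR) policy, which came with experiments and no guarantee. This leaves open the question behind their work: can a defender who knows nothing about a manipulative attacker learn anything from him, and if so, how much?

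We give exact answers. Each guarantee below holds for all attacker types at once, and the constants do not depend on the size of the game.

\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item \emph{Half of the optimal commitment can be learned, and no more.} In the model of~\cite{gan}, let the defender play the SSE coverage of the reported type and break the attacker's ties in proportion to coverage. Then the attacker's optimal lie leaves every target with at least half of its true SSE coverage (Theorem~\ref{thm:half}). No policy guarantees a larger fraction (Theorem~\ref{thm:half-tight}).

\item \emph{Resisting manipulation has an exact price.} Let $\rho$ be the defender's regret. Let $\mu$ be the attacker's gain from manipulation, as a fraction of what he would gain if the defender had no resources at all. The pairs that can be guaranteed in all SSGs, with arbitrary schedules, are exactly those with
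\[
\mu\ge \tfrac14 \qquad\text{and}\qquad \sqrt{\rho}+\sqrt{\mu}\ge 1
\]
(Theorem~\ref{thm:frontier}). A defender who insists on zero regret may thus lose the entire effect of her resources on the attacker. One who tolerates regret $1/4$ keeps three quarters of it. We also determine the price of insisting on the SSE utility against truthful attackers (Theorem~\ref{thm:sse}).

\item \emph{Reports and imitation are not needed.} A mirror ascent algorithm with clipped weights attains the whole frontier against every sequence of attacks. For $\rho>0$, it also learns the SSE coverage if the attacker happens to be truthful (Theorem~\ref{thm:online}).

\item \emph{Learning can be made approximately self-enforcing.} Suppose that neither player can commit to a learning rule or knows the other's payoffs. The incentives to deviate can be held to $\eps_\xd$ for the defender and $\eps_\xa$ for the attacker exactly when $\eps_\xd+\eps_\xa\ge1/4$ (Theorem~\ref{thm:equilibrium}).
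\end{enumerate}

Gan et al.\ suggested that a boundedly rational defender is harder to manipulate. Our results confirm this and identify the right kind of bounded rationality. The optimal policies have the same form as the QR policy: they play the SSE coverage and only randomize the tie-breaking. The correct probabilities, however, are not given by a softmax. They come from clipping the defender's stake in each target to the interval $[\rho,\mu]$.

\paragraph{Additional Related Work}
Imitative deception in general Stackelberg games was studied in~\cite{gan-ec}, and Birmpas et al.~\cite{birmpas} showed that the follower can induce any outcome that gives the leader her maximin utility. They also raised the problem of designing policies for an infinite space of reports. Arunachaleswaran, Collina and Schneider~\cite{acs} construct optimal learning algorithms against a strategic opponent drawn from a known finite set, and Ananthakrishnan et al.~\cite{knowledge} show that an uninformed player cannot in general reach her Stackelberg value. Haghtalab et al.~\cite{nonmyopic} learn the SSE from an attacker who discounts the future. Their bounds deteriorate as he becomes patient, whereas our attacker is fully patient. No-regret algorithms for SSGs appear in~\cite{xu}, and the manipulability of no-regret algorithms is studied in~\cite{dss}. The closest guarantee to ours is that of Barth et al.~\cite{barth}. They match the attacker's full-information profit when his rewards are unknown but the effect of defense on his payoff is observed. In our setting both are unknown, and a loss is unavoidable. Learning rules that are in equilibrium with each other were proposed in~\cite{ele}, and are known not to exist in general under private payoffs~\cite{hornerlovo,schipper}.

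Our proofs borrow several ideas. The lower bounds in Section~\ref{sec:frontier} let the attacker imitate a mixture of types, as in the theory of Aumann and Maschler~\cite{am}. At the end point $\mu=1/4$, our rule is Kelly's proportional fairness~\cite{kelly}, and its analysis uses the inequality $1-1/t\le t/4$ familiar from the price of anarchy~\cite{rt,jt}. Mirror descent with a logarithmic barrier is a standard tool in portfolio selection~\cite{lbomd}. The pattern of following a plan and otherwise reverting to a safe algorithm is used in~\cite{acs}.

\section{SSG Preliminaries}
\label{sec:model}

There are $n\ge2$ targets, forming the set $T=\{1,\dots,n\}$. A defender strategy is a \emph{coverage} $\cc\in\CC$, where $c_i$ is the probability that target $i$ is protected. We only assume that $\CC\subseteq[0,1]^n$ is compact, convex and downward closed, and contains a strictly positive vector. This includes every family of patrol schedules that is closed under taking subsets and can cover each target. A \emph{basic SSG} is one with $m<n$ identical resources, as in~\cite{gan}. Its strategy set is $\CC=\{\cc\in[0,1]^n:\sum_i c_i\le m\}$.

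When target $i$ is attacked, the utilities of the defender and the attacker are
\[
u^\xd(\cc,i)=p_i^\xd+w_i c_i
\qquad\text{and}\qquad
u^\xa_\theta(\cc,i)=r_i-s_ic_i ,
\]
where $w_i>0$ and $s_i>0$. We scale the defender's payoffs to lie in $[0,1]$, so $w_i\le1$. The attacker's \emph{type} is $\theta=(r_i,s_i)_{i\in T}$, and $\Theta$ is the set of \emph{all} types. His set of best responses is $\BR_\theta(\cc)=\arg\max_i u_\theta^\xa(\cc,i)$. An SSE on type $\theta$ maximizes $u^\xd(\cc,i)$ over $\cc\in\CC$ and $i\in\BR_\theta(\cc)$, and we denote the maximum by $\hat u(\theta)$.

Write $a_+=\max\{a,0\}$. Three quantities are attached to each type:
\[
v_\theta=\min_{\cc\in\CC}\max_{i\in T}u^\xa_\theta(\cc,i),
\qquad
R_\theta=\max_{i\in T} r_i-v_\theta>0,
\qquad
\hat c^{\,\theta}_i=\frac{(r_i-v_\theta)_+}{s_i}.
\]
Thus $v_\theta$ is the lowest utility to which an informed defender can hold the attacker, and $R_\theta$ is the amount by which her resources then reduce his utility. The next lemma collects basic facts. Its first two parts are well known~\cite{korzhyk}.

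\begin{Lemma}
\label{lmm:basic}
Let $\hat\cc=\hat\cc^\theta$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\hat\cc\in\CC$ and $\BR_\theta(\hat\cc)=\{i:r_i\ge v_\theta\}$. Each of these best responses gives the attacker $v_\theta$.
\item If $\cc\in\CC$ and $i\in\BR_\theta(\cc)$, then $u_\theta^\xa(\cc,i)\ge v_\theta$, $i\in\BR_\theta(\hat\cc)$ and $c_i\le\hat c_i$. Hence $\hat\cc$ is an SSE coverage, and the attacker gets $v_\theta$ in every SSE.
\item For all $\cc$ and $i$, we have $u_\theta^\xa(\cc,i)-v_\theta\le R_\theta\,(1-c_i/\hat c_i)_+$. Here and below, $(1-c/0)_+$ means $0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A coverage that attains $v_\theta$ is at least $\hat\cc$ in every coordinate, so $\hat\cc\in\CC$. Also $u_\theta^\xa(\hat\cc,i)=\min\{r_i,v_\theta\}$, which gives (i). If $i\in\BR_\theta(\cc)$, then $r_i-s_ic_i\ge v_\theta$ by the definition of $v_\theta$. So $r_i\ge v_\theta$ and $c_i\le \hat c_i$. Since $u^\xd(\cc,i)$ is strictly increasing in $c_i$, part (ii) follows. For (iii), the left side is at most $0$ if $c_i\ge\hat c_i$, and equals $(r_i-v_\theta)(1-c_i/\hat c_i)$ otherwise.
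\end{proof}

We call $\hat\cc^\theta$ \emph{the SSE coverage} of $\theta$. It is the object that the defender is trying to learn.

Following~\cite{gan}, we first model learning as a reporting step. The attacker reports any type $\beta\in\Theta$ and then behaves as that type would. A \emph{policy} $\pi$ maps each report $\beta$ to a distribution $\pi(\beta)$ over outcomes $(\cc,i)$ with $\cc\in\CC$ and $i\in\BR_\beta(\cc)$. As is standard, the defender can choose among the best responses by perturbing her coverage infinitesimally. Utilities extend to distributions by taking expectations. An attacker of type $\theta$ knows $\pi$ and picks a report that maximizes $u_\theta^\xa(\pi(\beta))$. He tells the truth unless some lie is strictly better. The \emph{SSE policy} maps each report to an SSE on the reported type.

\section{Learning from a Lying Attacker}
\label{sec:half}

This section concerns basic SSGs. We start with an example in which the SSE policy loses almost everything.

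\begin{Example}
\label{exp:main}
One guard protects $n$ targets, and the defender's utility is the probability $c_i$ of stopping the attack. The attacker cares almost only about target $1$: he has $u_\theta^\xa(\cc,1)=1-c_1$, and $u_\theta^\xa(\cc,j)=-\eta c_j$ for $j>1$, where $\eta>0$ is tiny. So $v_\theta=0$, $R_\theta=1$ and $\hat\cc^\theta=(1,0,\dots,0)$. If he is truthful, he gets $0$ and the defender gets $1$. Against the SSE policy he claims that the game is zero-sum, with an arbitrarily small tilt towards target $1$. The guard is then spread evenly, he gets $1-1/n$, and the defender gets $1/n$.
\end{Example}

The lie succeeds because it is free. The attacker draws resources to targets that he never has to attack. The remedy is to make him attack each target in proportion to the resources that he draws to it.

\begin{Definition}[\textbf{Proportional policy}]
On report $\beta$, the policy $\pip$ plays $\hat\cc^\beta$. If $\sum_i\hat c_i^\beta=m$, it induces target $i$ with probability $\hat c_i^\beta/m$. Otherwise it induces a target $i$ with $\hat c_i^\beta=1$.
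\end{Definition}

In the second case such a target exists, since otherwise every coordinate of $\hat\cc^\beta$ could be raised, contradicting the definition of $v_\beta$. In both cases the induced targets are best responses by Lemma~\ref{lmm:basic}(i).

\begin{Theorem}
\label{thm:half}
In a basic SSG, every attacker type $\theta$ has an optimal report against $\pip$. The coverage $\cc$ that results from his report satisfies $c_i\ge \hat c_i^{\,\theta}/2$ for every target $i$.
\end{Theorem}

\begin{proof}
Let $\mathcal F=\{\cc\in\CC:\sum_i c_i=m\}$. Every $\cc\in\mathcal F$ is the SSE coverage of some type, namely the one whose utility under coverage $\cc'$ at target $i$ is $c_i-c_i'$. A report with SSE coverage $\cc\in\mathcal F$ gives type $\theta$ the utility
\[
F(\cc)=\frac1m\sum_{i\in T}c_i\,(r_i-s_ic_i).
\]
Any other report gives him $r_i-s_i\le v_\theta$ for some $i$, and the truth gives him $v_\theta$. Since $\mathcal F$ is compact, an optimal report exists. If its value is $v_\theta$, he tells the truth and $\cc=\hat\cc^\theta$. Otherwise $\cc$ maximizes $F$ over $\mathcal F$.

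Write $\hat\cc=\hat\cc^\theta$, and suppose that $c_i<\hat c_i/2$ for some $i$. As $\sum_j c_j=m\ge\sum_j\hat c_j$, some $j$ has $c_j>\hat c_j$. Then
\[
m\,\frac{\partial F}{\partial c_i}=r_i-2s_ic_i\;>\;r_i-s_i\hat c_i=v_\theta\;\ge\; r_j-s_j\hat c_j\;>\;r_j-2s_jc_j=m\,\frac{\partial F}{\partial c_j}.
\]
Since $c_i<1$ and $c_j>0$, we can move a little coverage from $j$ to $i$. This increases $F$, a contradiction.
\end{proof}

The factor $2$ arises for the same reason that a monopolist's marginal revenue falls twice as fast as a linear demand curve. Theorem~\ref{thm:half} also protects the defender's own utility, whenever the true SSE coverage uses all her resources. This is the case, for instance, if it leaves no target fully covered.

\begin{Corollary}
\label{crl:utility}
Suppose that $\sum_i\hat c_i^{\,\theta}=m$, and let $\beta$ be the report of type $\theta$ against $\pip$. Then
\[
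u^\xd(\pip(\beta))\;\ge\;\tfrac14\,u^\xd(\pip(\theta))\;\ge\;\tfrac14\min_{i\in\BR_\theta(\hat\cc^\theta)}u^\xd(\hat\cc^\theta,i).
\]
\end{Corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:half}, the resulting coverage $\cc$ lies in $\mathcal F$. So the left side equals $\frac1m\sum_i c_i(p_i^\xd+w_ic_i)$. Now use $c_i\ge\hat c_i^{\,\theta}/2$ and $p_i^\xd\ge0$.
\end{proof}

So lying costs the defender at most a factor of $4$ under $\pip$, whereas it can cost her a factor of $n$ under the SSE policy. In Example~\ref{exp:main}, as $\eta\to0$, the best lie against $\pip$ leaves coverage $1/2$ on target $1$. The attacker gets $1/4$ and the defender at least $1/4$, however large $n$ is.

One might hope that a more elaborate policy learns more than half. We rule this out under a weak requirement, which does not presume that optimal reports exist. Say that a policy \emph{secures a fraction $\alpha$} if, for every type $\theta$ and every $\eta>0$, some report $\beta$ is within $\eta$ of optimal for $\theta$ and has $\cc\ge\alpha\hat\cc^\theta$ almost surely under $\pi(\beta)$.

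\begin{Theorem}
\label{thm:half-tight}
For every $\alpha>1/2$ and $m\ge1$ there is an $n$ such that, in a basic SSG with $n$ targets and $m$ resources, no policy secures a fraction $\alpha$.
\end{Theorem}

\begin{proof}[Proof sketch]
Consider attackers who care only about a set $S$ of targets. Each can imitate an attacker with a slightly larger set. If $\alpha>1/2$, the utility that must be left to the smaller set exceeds that of the larger one by a constant factor. Along a long chain of nested sets, this utility outgrows the attacker's largest payoff. The full proof, like all others omitted below, is in the appendix.
\end{proof}

\section{Bounding the Gain from Manipulation --- An Exact Trade-off}
\label{sec:frontier}

From now on $\CC$ is general. The proportional policy ignores the defender's own payoffs, and she may regret this: given the attacks that she induces, another coverage could serve her better. If she responds more closely to her own payoffs, the attacker can lure her away by attacking targets that she values. We measure the two effects as follows.

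\begin{Definition}[\textbf{Regret and gain}]
For a distribution $\sigma$ over pairs $(\cc,i)$, let
\[
\reg(\sigma)=\max_{\zz\in\CC}\ \EE_{\sigma}\big[u^\xd(\zz,i)-u^\xd(\cc,i)\big],
\qquad
\gain_\theta(\sigma)=\frac{u_\theta^\xa(\sigma)-v_\theta}{R_\theta}.
\]
A policy $\pi$ is \emph{$(\rho,\mu)$-robust} if $\reg(\pi(\beta))\le\rho$ and $\gain_\theta(\pi(\beta))\le\mu$ for all $\beta,\theta\in\Theta$.
\end{Definition}

The regret is the usual external regret. The gain does not depend on the units of the attacker's payoffs. It is $0$ in a truthful SSE, and it is $1$ if he attacks his favorite target with no risk of being stopped. So a gain of $\mu$ means that the defender's resources retain a fraction $1-\mu$ of the effect that they would have on him under full information.

\begin{Theorem}
\label{thm:frontier}
Let $\rho,\mu\ge0$. Every SSG has a $(\rho,\mu)$-robust policy if and only if $\mu\ge1/4$ and $\sqrt\rho+\sqrt\mu\ge1$. The conditions are already necessary for two targets and one resource.
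\end{Theorem}

\subsection{The Optimal Policy}

For sufficiency it is enough to treat the boundary. So fix $0\le\rho\le1/4$ and $\mu=(1-\sqrt\rho)^2$, and note that $\rho\le\mu\le 1$. The defender's \emph{stake} in target $i$ is $w_ic_i$, the amount that her coverage saves her if $i$ is attacked. We clip it to $[\rho,\mu]$:
\begin{equation}
\label{eq:clip}
x_i(\cc)=\min\big\{\mu,\ \max\{\rho,\ w_ic_i\}\big\}.
\end{equation}
The next lemma is the core of our analysis. It bounds both the regret and the gain by one expression, which is linear in the alternative coverage and involves no payoff of the attacker.

\begin{Lemma}
\label{lmm:key}
Let $c_i>0$ and $x=x_i(\cc)$. For every $z\in[0,1]$,
\begin{align}
w_i\,(z-c_i)&\le\rho+x\,(z/c_i-1), \label{eq:key-a}\\
(1-c_i/z)_+&\le\mu+x\,(z/c_i-1). \label{eq:key-b}
\end{align}
\end{Lemma}

\begin{proof}
Drop the index $i$. Inequality~\eqref{eq:key-a} says that $(w-x/c)(z-c)\le\rho$. If $x=wc$, the left side is $0$. If $wc<x=\rho$, it equals $(x/c-w)(c-z)\le (x/c-w)c\le\rho$. If $wc>x=\mu$, it is at most
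\[
(1-\mu/c)(1-c)=1+\mu-c-\mu/c\le(1-\sqrt\mu)^2=\rho .
\]
For~\eqref{eq:key-b}, let $t=z/c$. If $t\le1$, the left side is $0$ and the right side is at least $\mu-x\ge0$. If $t>1$, then
\[
1-1/t-x(t-1)\le1+\rho-1/t-\rho t\le(1-\sqrt\rho)^2=\mu. \qedhere
\]
\end{proof}

Call $\yy\ge0$ a \emph{price vector} for $\beta$ if it is nonzero, is supported on $\BR_\beta(\hat\cc^\beta)$, and $\hat\cc^\beta$ maximizes $\langle\yy,\cc\rangle$ over $\CC$. A price vector always exists. By the minimax theorem, some distribution $q$ over targets has $\sum_i q_iu_\beta^\xa(\cc,i)\ge v_\beta$ for all $\cc\in\CC$. As $u_\beta^\xa(\hat\cc^\beta,i)\le v_\beta$ for all $i$, equality holds at $\hat\cc^\beta$, and $q$ is supported on $\BR_\beta(\hat\cc^\beta)$. So we can take $y_i=q_is_i$, with the slopes $s_i$ of $\beta$. Since $\CC$ contains a positive vector, every price vector has $\langle\yy,\hat\cc^\beta\rangle>0$.

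\begin{Definition}[\textbf{Clipped policy}]
On report $\beta$, the policy $\pi^\rho$ plays $\cc=\hat\cc^\beta$ and picks a price vector $\yy$ for $\beta$. It induces each target $i$ with $c_i>0$ with probability proportional to $y_ic_i/x_i(\cc)$.
\end{Definition}

At $\rho=1/4$ all the clipped stakes equal $1/4$. In a basic SSG we then recover $\pip$, by letting $\yy$ be the indicator vector of the targets that $\pip$ induces. At $\rho=0$ nothing is clipped, and the players end up in a Nash equilibrium of the reported game.

\begin{proof}[Proof of Theorem~\ref{thm:frontier}, sufficiency]
Let $i$ be drawn as in $\pi^\rho(\beta)$, and let $N>0$ be the normalizing constant. For every $\zz\in\CC$,
\[
\EE\big[x_i(\cc)\,(z_i/c_i-1)\big]=\frac1N\sum_{j:\,c_j>0}y_j(z_j-c_j)\le\frac1N\langle\yy,\zz-\cc\rangle\le0 .
\]
By~\eqref{eq:key-a}, the regret is at most $\rho$. By Lemma~\ref{lmm:basic}(iii) and~\eqref{eq:key-b} with $\zz=\hat\cc^\theta$, the gain of every type $\theta$ is at most $\mu$.
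\end{proof}

\subsection{No Policy Does Better}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}, necessity]
Take two targets and one resource, and fix $\kappa,\eta\in(0,1)$. Let $u^\xd(\cc,1)=c_1$ and $u^\xd(\cc,2)=\eta c_2$, and let $\pi$ be $(\rho,\mu)$-robust. Consider the report $\beta$ with
\[
u_\beta^\xa(\cc,1)=(1-\kappa)(1-c_1),\qquad u_\beta^\xa(\cc,2)=\kappa(1-c_2).
\]
It has $\hat\cc^\beta=(1-\kappa,\kappa)$ and $v_\beta=\kappa(1-\kappa)$. Let $A_k=\EE_{\pi(\beta)}[\mathbf 1_{i=k}(1-c_k)]$ be the probability of a successful attack on target $k$. Every induced target is a best response of $\beta$, so Lemma~\ref{lmm:basic}(ii) gives
\begin{equation}
\label{eq:lure}
(1-\kappa)A_1+\kappa A_2\ge\kappa(1-\kappa).
\end{equation}
Comparing with $\zz=(1,0)$ shows that $A_1\le\rho+\eta$. Next, let $\theta_k$ be the type that gets $1-c_k$ at target $k$, and $\eta(1-c_j)$ at the other target $j$. It has $0\le v_{\theta_k}\le\eta$ and $R_{\theta_k}\le1$, and it gets at least $A_k$ by reporting $\beta$. Hence $A_k\le\mu+\eta$ for $k=1,2$.

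Substitute these bounds into~\eqref{eq:lure} and let $\eta\to0$. For every $\kappa\in(0,1)$ we obtain
\[
\mu\ge\kappa(1-\kappa)\qquad\text{and}\qquad\frac\rho\kappa+\frac\mu{1-\kappa}\ge1 .
\]
The first inequality gives $\mu\ge1/4$. In the second, the infimum of the left side over $\kappa$ is $(\sqrt\rho+\sqrt\mu)^2$.
\end{proof}

The clipped policies always play the SSE coverage of the report, but they give up the SSE's tie-breaking in favor of the defender. The next result shows what it costs to keep it. Call a policy \emph{$\lambda$-consistent} if $u^\xd(\pi(\beta))\ge\lambda\,\hat u(\beta)$ for all $\beta$, so that it earns a fraction $\lambda$ of the SSE utility against truthful attackers.

\begin{Theorem}
\label{thm:sse}
Let $\lambda\in[0,1]$ and $\mu\ge0$. Every SSG has a $\lambda$-consistent policy under which all gains are at most $\mu$ if and only if $\mu\ge(1+3\lambda)/4$.
\end{Theorem}

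\section{Beyond Reports and Commitment}

So far the attacker has announced a type and stayed in character, and the defender has been bound by her policy. We now remove these assumptions in turn. The game lasts $H$ rounds. In round $t$ the defender picks $\cc^t\in\CC$, and the attacker sees it and attacks any target $i_t$. The defender observes $i_t$, but nothing about his payoffs. Both players care about their average utility.

\subsection{Learning from Arbitrary Attacks}

Algorithm~\ref{alg:main} shifts coverage towards each attacked target, with a force equal to the clipped stake~\eqref{eq:clip}. It keeps all coordinates positive, and uses the divergence
\[
D(\zz,\cc)=\sum_{j\in T}\Big(\frac{z_j}{c_j}-1-\ln\frac{z_j}{c_j}\Big).
\]
Each round requires the maximization of one concave function over $\CC$.

\begin{algorithm}[t]
\caption{Mirror ascent with clipped stakes, for given $\rho\in[0,1/4]$ and horizon $H$.}
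\label{alg:main}
\begin{enumerate}[leftmargin=1.2em,rightmargin=2em]
\item Let $\mu=(1-\sqrt\rho)^2$ and $\gamma=\sqrt{n\ln H/H}$. Let $\cc^1$ maximize $\sum_j\ln c_j$ over $\CC$.
\item In round $t=1,\dots,H$, play $\cc^t$ and observe the attacked target $i_t$. Let $x^t=x_{i_t}(\cc^t)$ and
\[
\cc^{t+1}=\arg\max_{\cc\in\CC,\ \cc>0}\ \Big\{\gamma\,x^t\,\frac{c_{i_t}}{c^t_{i_t}}-D(\cc,\cc^t)\Big\}.
\]
\end{enumerate}
\end{algorithm}

Let $\delta_H=3\sqrt{n\ln H/H}$. We assume that $H\ge2$ and $H\ge4n\ln H$. The following bound is the usual analysis of the logarithmic barrier (cf.~\cite{lbomd}).

\begin{Lemma}
\label{lmm:omd}
For every sequence of attacks and every $\zz\in\CC$, we have
$\frac1H\sum_{t=1}^H x^t\big(z_{i_t}/c^t_{i_t}-1\big)\le\delta_H$.
\end{Lemma}

\begin{Theorem}
\label{thm:online}
Run Algorithm~\ref{alg:main} against any sequence of attacks, and let $\sigma$ be the empirical distribution of the pairs $(\cc^t,i_t)$.
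\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\reg(\sigma)\le\rho+\delta_H$, and $\gain_\theta(\sigma)\le\mu+\delta_H$ for every type $\theta$.
\item Suppose that $\rho>0$ and $i_t\in\BR_\theta(\cc^t)$ in every round. Then $\gain_\theta(\sigma)\le\delta_H/\rho$, and the average coverage of each target $i$ is at least $\hat c_i^{\,\theta}-R_\theta\delta_H/(\rho s_i)$.
\end{enumerate}
Conversely, fix any horizon. If every SSG has a defender algorithm that guarantees expected regret at most $\rho'\ge0$ and expected gain at most $\mu'\ge0$, then $\mu'\ge1/4$ and $\sqrt{\rho'}+\sqrt{\mu'}\ge1$.
\end{Theorem}

\begin{proof}
For (i), average~\eqref{eq:key-a} and~\eqref{eq:key-b} over the rounds and apply Lemma~\ref{lmm:omd}. For the gain, take $\zz=\hat\cc^\theta$ and use Lemma~\ref{lmm:basic}(iii).

For (ii), let $h_t=\hat c^{\,\theta}_{i_t}/c^t_{i_t}$. By Lemma~\ref{lmm:basic}(ii), $h_t\ge1$, so $x^t(h_t-1)\ge\rho(1-1/h_t)$. Lemmas~\ref{lmm:omd} and~\ref{lmm:basic}(iii) now give $\gain_\theta(\sigma)\le\delta_H/\rho$. Let $\bar\cc$ be the average coverage. Each $i_t$ is a best response, so $u_\theta^\xa(\bar\cc,i)\le u_\theta^\xa(\sigma)\le v_\theta+R_\theta\delta_H/\rho$ for every $i$. If $\hat c_i^{\,\theta}>0$, then $u_\theta^\xa(\bar\cc,i)-v_\theta=s_i(\hat c_i^{\,\theta}-\bar c_i)$, and the claim follows.

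For the converse, any algorithm defines a policy. Let $\pi(\beta)$ be the distribution of play in a uniformly random round, when the attacker always best responds as type $\beta$. This policy is $(\rho',\mu')$-robust, so Theorem~\ref{thm:frontier} applies.
\end{proof}

At $\rho=1/4$ the algorithm uses neither player's payoffs. It therefore also applies to a zero-sum SSG in which only the attacker knows what the targets are worth, and the defender never observes her losses. Measured from the outcome with no defense, she then secures $3/4-o(1)$ of the full-information value. By the proof of Theorem~\ref{thm:frontier}, the constant $3/4$ is optimal.

\subsection{Self-Enforcing Learning}

A defender who cannot commit will follow a learning rule only if deviating does not pay. Suppose that both players' payoffs are private and lie in $[0,1]$. A \emph{learning rule} for a player maps that player's own payoffs to a strategy in the repeated game. We use an approximate form of the learning equilibrium of~\cite{ele}.

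\begin{Definition}
A pair of learning rules is an \emph{$(\eps_\xd,\eps_\xa)$-equilibrium} if, for all payoffs of the two players, no strategy of the defender raises her expected average utility by more than $\eps_\xd$, and no strategy of the attacker raises his by more than $\eps_\xa$.
\end{Definition}

A deviation may depend on the opponent's payoffs, just as the attacker's lie does in~\cite{gan}.

\begin{Theorem}
\label{thm:equilibrium}
Let $\eps_\xd,\eps_\xa\ge0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\eps_\xd+\eps_\xa\ge1/4$, then for every $\CC$ there is an $(\eps_\xd+o(1),\eps_\xa+o(1))$-equilibrium as $H\to\infty$. The error terms are $O(\sqrt{n\ln H}\,H^{-1/3})$.
\item With $n$ targets and one resource, every $(\eps_\xd,\eps_\xa)$-equilibrium has $\eps_\xd+\eps_\xa\ge\frac14-\frac1{n-1}$, for every horizon.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof sketch]
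The defender runs Algorithm~\ref{alg:main} with $\rho=1/4$. This needs no payoffs, so the attacker can best respond to it without knowing hers, and her regret is about $1/4$. To move along the frontier, the attacker repeats his plan and lets her add a limited amount of coverage to the attacks of her choice. Each unit of added coverage removes a unit from the bound on her regret and costs him at most a unit. For (ii), we construct games with total utility at most $1$, in which informed deviations secure about $1$ for the defender and $1/4$ for the attacker.
\end{proof}

In particular, either player's incentive to deviate can be made to vanish, and the best bound that can be guaranteed to both is $1/8$.

\section{Conclusion}

The collapse of learning to the maximin strategy can be avoided, even when nothing is known about the attacker. We have determined exactly how much of the optimal commitment survives manipulation, how the attacker's gain trades off against the defender's regret, and how close learning can come to being an equilibrium.

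Two limits of these results should be noted. Our guarantee on the defender's own utility (Corollary~\ref{crl:utility}) is relative to proportional or pessimistic tie-breaking. It is not a bound on the efficiency measure of~\cite{gan}, whose benchmark breaks ties in her favor. Also, Theorem~\ref{thm:half} is proved only for identical resources. We do not know whether half of the SSE coverage of every target can be learned under general scheduling constraints.

\begin{thebibliography}{99}
\small

\bibitem{knowledge} N.~Ananthakrishnan, N.~Haghtalab, C.~Podimata, and K.~Yang. Is knowledge power? On the (im)possibility of learning from strategic interactions. In \emph{NeurIPS}, 2024.

\bibitem{acs} E.~R. Arunachaleswaran, N.~Collina, and J.~Schneider. Learning to play against unknown opponents. arXiv:2412.18297, 2024.

\bibitem{am} R.~J. Aumann and M.~Maschler. \emph{Repeated Games with Incomplete Information}. MIT Press, 1995.

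\bibitem{barth} A.~Barth, B.~I.~P. Rubinstein, M.~Sundararajan, J.~C. Mitchell, D.~Song, and P.~L. Bartlett. A learning-based approach to reactive security. In \emph{Financial Cryptography and Data Security}, 2010.

\bibitem{birmpas} G.~Birmpas, J.~Gan, A.~Hollender, F.~J. Marmolejo-Coss\'io, N.~Rajgopal, and A.~A. Voudouris. Optimally deceiving a learning leader in Stackelberg games. \emph{Journal of Artificial Intelligence Research}, 72, 2021.

\bibitem{blum} A.~Blum, N.~Haghtalab, and A.~D. Procaccia. Learning optimal commitment to overcome insecurity. In \emph{NIPS}, 2014.

\bibitem{ele} R.~I. Brafman and M.~Tennenholtz. Efficient learning equilibrium. \emph{Artificial Intelligence}, 159, 2004.

\bibitem{dss} Y.~Deng, J.~Schneider, and B.~Sivan. Strategizing against no-regret learners. In \emph{NeurIPS}, 2019.

\bibitem{gan} J.~Gan, Q.~Guo, L.~Tran-Thanh, B.~An, and M.~Wooldridge. Manipulating a learning defender and ways to counteract. In \emph{NeurIPS}, 2019. arXiv:1905.11759.

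\bibitem{gan-ec} J.~Gan, H.~Xu, Q.~Guo, L.~Tran-Thanh, Z.~Rabinovich, and M.~Wooldridge. Imitative follower deception in Stackelberg games. In \emph{EC}, 2019.

\bibitem{nonmyopic} N.~Haghtalab, T.~Lykouris, S.~Nietert, and A.~Wei. Learning in Stackelberg games with non-myopic agents. In \emph{EC}, 2022.

\bibitem{hornerlovo} J.~H\"orner and S.~Lovo. Belief-free equilibria in games with incomplete information. \emph{Econometrica}, 77, 2009.

\bibitem{jt} R.~Johari and J.~N. Tsitsiklis. Efficiency loss in a network resource allocation game. \emph{Mathematics of Operations Research}, 29, 2004.

\bibitem{kelly} F.~Kelly. Charging and rate control for elastic traffic. \emph{European Transactions on Telecommunications}, 8, 1997.

\bibitem{korzhyk} D.~Korzhyk, Z.~Yin, C.~Kiekintveld, V.~Conitzer, and M.~Tambe. Stackelberg vs.\ Nash in security games: An extended investigation of interchangeability, equivalence, and uniqueness. \emph{Journal of Artificial Intelligence Research}, 41, 2011.

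\bibitem{letchford} J.~Letchford, V.~Conitzer, and K.~Munagala. Learning and approximating the optimal strategy to commit to. In \emph{SAGT}, 2009.

\bibitem{nguyenxu} T.~H. Nguyen and H.~Xu. Imitative attacker deception in Stackelberg security games. In \emph{IJCAI}, 2019.

\bibitem{peng} B.~Peng, W.~Shen, P.~Tang, and S.~Zuo. Learning optimal strategies to commit to. In \emph{AAAI}, 2019.

\bibitem{rt} T.~Roughgarden and \'E.~Tardos. How bad is selfish routing? \emph{Journal of the ACM}, 49, 2002.

\bibitem{schipper} B.~C. Schipper. Strategic teaching and learning in games. \emph{American Economic Journal: Microeconomics}, 14, 2022.

\bibitem{tambe} M.~Tambe. \emph{Security and Game Theory: Algorithms, Deployed Systems, Lessons Learned}. Cambridge University Press, 2011.

\bibitem{lbomd} C.-E. Tsai, H.-C. Cheng, and Y.-H. Li. Online self-concordant and relatively smooth minimization, with applications to online portfolio selection and learning quantum states. arXiv:2210.00997, 2022.

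\bibitem{xu} H.~Xu, L.~Tran-Thanh, and N.~R. Jennings. Playing repeated security games with no prior knowledge. In \emph{AAMAS}, 2016.

\end{thebibliography}

\clearpage
\appendix
\section*{\LARGE Appendix}

\section{Limits of Policies}

\subsection{Proof of Theorem~\ref{thm:half-tight}}

\begin{proof}
We may assume that $\alpha<1$. Let $a=\alpha/(1-\alpha)>1$. Choose an integer $b\ge2$ such that $\xi=(b-1)/b$ exceeds $1/a$, and put
\[
f=\xi+a\,\xi(1-\xi)=1+(1-\xi)(a\xi-1)>1 .
\]
Choose an integer $L$ with $f^L>4$, and let $n=2mb^L$. Suppose that $\pi$ secures a fraction $\alpha$, and fix $\eta>0$.

For $S\subseteq T$ with $|S|\ge m$, let $\theta_S$ be the type with
\[
u^\xa_{\theta_S}(\cc,i)=
\begin{cases}
1-|S|\,c_i/m, & \text{if } i\in S,\\
-\eta\,c_i, & \text{if } i\notin S.
\end{cases}
\]
Every coverage has $c_i\le m/|S|$ for some $i\in S$. Hence $v_{\theta_S}=0$, and the SSE coverage is $m/|S|$ on $S$ and $0$ elsewhere. For a distribution $\sigma$ over outcomes, define
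\[
Q(\sigma,S)=\Pr\nolimits_\sigma[i\in S],\qquad
Z(\sigma,S)=\frac{|S|}{m}\,\EE_\sigma[c_i\mathbf 1_{i\in S}],\qquad
W(\sigma,S)=Q(\sigma,S)-Z(\sigma,S).
\]
Then $W(\sigma,S)-\eta\le u^\xa_{\theta_S}(\sigma)\le W(\sigma,S)\le1$.

Let $\sigma_S$ be the distribution that results from an $\eta$-optimal report of $\theta_S$ for which $\cc\ge\alpha\hat\cc^{\theta_S}$ almost surely. Put $W_S=W(\sigma_S,S)$. We use three facts. First, $\eta$-optimality gives
\begin{equation}
\label{eq:mimic}
W_S\ge W(\pi(\beta),S)-2\eta\qquad\text{for all }\beta\in\Theta .
\end{equation}
Second, the coverage guarantee gives $Z(\sigma_S,S)\ge\alpha\,Q(\sigma_S,S)$, which is equivalent to
\begin{equation}
\label{eq:secured}
Z(\sigma_S,S)\ge a\,W_S .
\end{equation}
Third, if $S$ is a uniformly random subset of $S'$ of size $\zeta|S'|$, then for every $\sigma$,
\begin{equation}
\label{eq:subset}
\EE_S\,W(\sigma,S)=\zeta\,Q(\sigma,S')-\zeta^2Z(\sigma,S')=\zeta\,W(\sigma,S')+\zeta(1-\zeta)\,Z(\sigma,S').
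\end{equation}

We start with $S'=T$ and $\sigma=\pi(\theta_T)$. Here $Q(\sigma,T)=1$, and $Z(\sigma,T)\le1$ by Lemma~\ref{lmm:basic}(ii). By~\eqref{eq:subset} with $\zeta=1/2$ and~\eqref{eq:mimic}, some set $S_0$ of size $mb^L$ has $W_{S_0}\ge1/4-2\eta$.

Now let $\ell<L$, and suppose that $S_\ell$ has size $mb^{L-\ell}(b-1)^\ell$. Apply~\eqref{eq:subset} with $S'=S_\ell$, $\sigma=\sigma_{S_\ell}$ and $\zeta=\xi$, and then~\eqref{eq:secured} and~\eqref{eq:mimic}. We obtain a set $S_{\ell+1}$ of size $\xi|S_\ell|\ge m$ with
\[
W_{S_{\ell+1}}\ge f\,W_{S_\ell}-2\eta .
\]
It follows that $1\ge W_{S_L}\ge f^L/4-2\eta(1+f+\dots+f^L)$. Since $f^L>4$, this is false for small $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sse}}

\begin{proof}
For sufficiency, use the SSE policy with probability $\lambda$ and $\pi^{1/4}$ otherwise. The defender's payoffs are non-negative, so this policy is $\lambda$-consistent. No outcome has gain above $1$, so its gain is at most $\lambda+(1-\lambda)/4$.

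For necessity, take three targets and one resource, and fix $\eta\in(0,1)$. Let $u^\xd(\cc,k)=\eta c_k$ for $k=1,2$, and $u^\xd(\cc,3)=1-\eta+\eta c_3$. Consider the report $\beta$ with
\[
u^\xa_\beta(\cc,k)=\tfrac12(1-c_k)\quad(k=1,2),\qquad u^\xa_\beta(\cc,3)=\tfrac14-c_3 .
\]
It has $v_\beta=1/4$ and $\hat\cc^\beta=(\frac12,\frac12,0)$. Target $3$ is a best response to $\hat\cc^\beta$, so $\hat u(\beta)\ge1-\eta$. Let $q$ be the probability that $\pi(\beta)$ induces target $3$. The defender gets at most $q+\eta$, so $\lambda$-consistency forces $q\ge\lambda-2\eta$.

For $k=1,2$, let $\theta_k$ be the type that gets $1-c_k$ at target $k$, gets $1-c_3/\eta$ at target $3$, and gets $\eta(1-c_j)$ at the remaining target $j$. The coverage with $c_k=1-\eta$ and $c_3=\eta$ shows that $v_{\theta_k}\le\eta$. Also $v_{\theta_k}\ge0$, so $R_{\theta_k}\le1$. Hence $\theta_k$ gets at most $\mu+\eta$ from any report.

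By Lemma~\ref{lmm:basic}(ii), under $\pi(\beta)$ we have $c_3=0$ whenever target $3$ is attacked, and $c_k\le1/2$ whenever target $k\in\{1,2\}$ is attacked. So if they report $\beta$, the average utility of $\theta_1$ and $\theta_2$ is at least $q+(1-q)/4$. Thus $\mu+\eta\ge(1+3q)/4$, and we let $\eta\to0$.
\end{proof}

\section{Correctness of Algorithm~\ref{alg:main}}

\subsection{Proof of Lemma~\ref{lmm:omd}}

\begin{proof}
The maximizers in the algorithm exist and are strictly positive, because each objective tends to $-\infty$ when a coordinate tends to $0$. Let $\gv^t$ be the vector with entry $x^t/c^t_{i_t}$ at $i_t$ and zeros elsewhere. We must bound $\sum_t\langle\gv^t,\zz-\cc^t\rangle$. Note that $\langle\gv^t,\cc^t\rangle=x^t\in[0,1]$ and $\gamma\le1/2$.

The function $D$ is the Bregman divergence of $\Phi(\cc)=-\sum_j\ln c_j$. For every positive $\yy\in\CC$, the optimality of $\cc^{t+1}$ gives
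\[
\gamma\langle\gv^t,\yy-\cc^{t+1}\rangle
\le\langle\nabla\Phi(\cc^{t+1})-\nabla\Phi(\cc^t),\ \yy-\cc^{t+1}\rangle
=D(\yy,\cc^t)-D(\yy,\cc^{t+1})-D(\cc^{t+1},\cc^t).
\]
Put $a=\gamma x^t\le1/2$ and $h=c^{t+1}_{i_t}/c^t_{i_t}$. Every summand of $D$ is non-negative, so
\[
\gamma\langle\gv^t,\cc^{t+1}-\cc^t\rangle-D(\cc^{t+1},\cc^t)\le a(h-1)-(h-1-\ln h)\le-a-\ln(1-a)\le a^2\le\gamma^2 .
\]
Here the second inequality maximizes over $h$, at $h=1/(1-a)$. Adding the two displays and summing over $t$, we get
\[
\sum_t\langle\gv^t,\yy-\cc^t\rangle\le\frac{D(\yy,\cc^1)}{\gamma}+\gamma H .
\]

Take $\yy=(1-1/H)\,\zz+\cc^1/H$. The optimality of $\cc^1$ gives $\sum_j(y_j/c_j^1-1)\le0$. Moreover $y_j/c_j^1\ge1/H$, so $D(\yy,\cc^1)\le n\ln H$. The right side above is therefore at most $2G$, where $G=\sqrt{nH\ln H}$. Finally,
\[
\langle\gv^t,\yy-\cc^t\rangle\ge(1-1/H)\langle\gv^t,\zz-\cc^t\rangle-x^t/H ,
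\]
and so $\sum_t\langle\gv^t,\zz-\cc^t\rangle\le\frac{H}{H-1}(2G+1)$. Our assumptions on $H$ and $n\ge2$ imply $H\ge27$ and $G\ge13$. Hence this is at most $3G=\delta_HH$.
\end{proof}

\section{Self-Enforcing Learning}

\subsection{Proof of Theorem~\ref{thm:equilibrium}(i)}

\begin{proof}
Let $\tau=\min\{\eps_\xa,1/4\}$, so that $\eps_\xd\ge1/4-\tau$. Divide time into $K=\lfloor H/L\rfloor$ blocks of length $L=\lceil H^{2/3}\rceil$. Play in the remaining rounds, of which there are fewer than $L$, is arbitrary. We take $H$ large enough that $K\ge2$ and $L\ge4n\ln L$.

Let $\mathcal A$ be Algorithm~\ref{alg:main} with $\rho=1/4$ and horizon $L$. It is deterministic and uses no payoffs. A \emph{plan} is a sequence $\mathbf a=(a_1,\dots,a_L)$ of targets. Let $\bb^1,\dots,\bb^L$ be the coverages that $\mathcal A$ plays against $\mathbf a$. An \emph{upgrade} for $\mathbf a$ is a sequence $\cc^1,\dots,\cc^L\in\CC$ such that
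\[
c^t_{a_t}\ge b^t_{a_t}\ \text{ for all } t,
\qquad\text{and}\qquad
\sum_t\big(c^t_{a_t}-b^t_{a_t}\big)\le\tau L .
\]
The upgrades for $\mathbf a$ form a nonempty compact set, which both players can determine.

\paragraph{The rules.}
The defender runs $\mathcal A$ in the first block and records the attacker's plan $\mathbf a$. She picks an upgrade for $\mathbf a$ that maximizes $\sum_tu^\xd(\cc^t,a_t)$. She plays it in each later block, as long as the attacker has repeated $\mathbf a$ in all previous blocks. Once he has failed to do so, she runs a fresh copy of $\mathcal A$ in each subsequent block.

The attacker picks a plan $\mathbf a$ that maximizes $\sum_tu_\theta^\xa(\bb^t,a_t)$. Let $M$ be the maximum. He plays $\mathbf a$ in every block. At the end of each block after the first, he checks that the defender has played an upgrade for $\mathbf a$. If the check fails, then from the next block on he draws his targets independently from the empirical distribution of $\mathbf a$.

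\paragraph{The attacker's incentive.}
His payoffs lie in $[0,1]$, so $s_i\le1$. Following his rule, he therefore gets at least $M-\tau L$ per block. Now let him use any strategy. A block in which the defender runs $\mathcal A$ gives him at most $M$. So does a block in which he repeats his first plan against an upgrade for it. At most one block is of neither kind. His total is thus at most $KM+2L$, and deviating raises his average utility by at most $\tau+2L/H$.

\paragraph{The defender's incentive.}
Let $\mathbf a$ be the plan chosen by the attacker's rule. Let $P$ be the defender's total utility in a block under her best upgrade. Let $B=\max_{\zz\in\CC}\sum_tu^\xd(\zz,a_t)$, and let $\zz$ attain this maximum. We claim that
\begin{equation}
\label{eq:upgrade}
B-P\le(1/4-\tau+\delta_L)\,L .
\end{equation}
Put $d_t=(z_{a_t}-b^t_{a_t})_+$ and $\Delta=\sum_td_t$. As $z_{a_t}\le1$, we have $d_t\le(1-b^t_{a_t}/z_{a_t})_+$. So~\eqref{eq:key-b} and Lemma~\ref{lmm:omd} give $\Delta\le(1/4+\delta_L)L$. Let $\kappa=\min\{1,\tau L/\Delta\}$, with $\kappa=1$ if $\Delta=0$. Define $\cc^t=(1-\kappa)\bb^t+\kappa\zz$ if $d_t>0$, and $\cc^t=\bb^t$ otherwise. This is an upgrade, because the added coverage is $\kappa\Delta\le\tau L$. Since $w_i\le1$, its utility falls short of $B$ by at most $(1-\kappa)\Delta=(\Delta-\tau L)_+$. This proves~\eqref{eq:upgrade}.

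Following her rule, she gets at least $(K-1)P$ in total. Now let her use any strategy. Each block that passes the attacker's check gives her at most $P$. Each block after a failed check gives her at most $B$ in expectation, because the attacks are then independent of her play. The first block, the block that fails the check, and the final rounds together give her at most $3L$. By~\eqref{eq:upgrade}, deviating raises her average utility by at most $1/4-\tau+\delta_L+3L/H$.

Both $\delta_L$ and $L/H$ are $O(\sqrt{n\ln H}\,H^{-1/3})$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equilibrium}(ii)}

\begin{proof}
Fix a pair of rules and $\eta\in(0,1)$. Draw an ordered pair $(j,k)$ of distinct targets uniformly at random, and let
\[
u^\xd(\cc,i)=
\begin{cases}
c_i, & \text{if } i\in\{j,k\},\\
1-\eta+\eta c_i, & \text{otherwise},
\end{cases}
\qquad
u^\xa(\cc,i)=
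\begin{cases}
1-c_i, & \text{if } i=j,\\
\eta(1-c_i), & \text{otherwise}.
\end{cases}
\]
The defender's payoffs reveal only the set $\{j,k\}$, and the attacker's reveal only $j$. In every outcome the two utilities sum to at most $1$.

Let the attacker deviate by attacking $j$ or $k$ with equal probability, independently in each round. The distribution of play then depends only on the set $\{j,k\}$. Since $c_j^t+c_k^t\le1$, symmetry gives $\EE[c_j^t]\le1/2$. His expected utility in each round is therefore at least $\frac12\EE[1-c_j^t]\ge\frac14$.

Let the defender deviate instead, by always covering $j$ fully. The distribution of play then depends only on $j$. So in each round $k$ is attacked with probability at most $1/(n-1)$, and her expected utility is at least $(1-\eta)\big(1-\frac1{n-1}\big)$.

The equilibrium conditions hold for every pair $(j,k)$. Averaging them over the pair and adding the two players' conditions, we obtain
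\[
\eps_\xd+\eps_\xa\ge\frac14+(1-\eta)\Big(1-\frac1{n-1}\Big)-1 .
\]
Letting $\eta\to0$ gives the result.
\end{proof}

\end{document}
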